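\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\PP{{\mathbb P}}\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}
\def\OO{{\mathcal O}}\def\GG{{\mathcal G}}\def\EE{{\mathcal E}}
\def\Res{{\rm Res}}\def\Vol{{\rm Vol}}

\title{Powers of Sparse Resultants as Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the $r$-th power of every unmixed sparse resultant in $n$ variables is a single determinant, where $r=n!\,\lceil n/2\rceil^n$ does not depend on the support. Each entry of the matrix is a constant or, up to sign, one coefficient of the system. For fixed $n$, its size is linear in the degree of the resultant. We extend this to mixed systems with balanced Newton polytopes and apply it to implicitization. For homogeneous forms, we determine exactly the degrees for which a sheaf gives such a formula.
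\end{abstract}

\section{Introduction}
Given finite sets $A_0,\ldots,A_n\subset\ZZ^n$, consider the generic Laurent polynomials
\begin{equation}\label{system}
f_i=\sum_{a\in A_i}c_{i,a}\,t^a,\qquad i=0,\ldots,n,
\end{equation}
in the variables $t=(t_1,\ldots,t_n)$. Their {\it sparse resultant} $\Res$ is a polynomial in the $c_{i,a}$ which detects common roots in a toric compactification \cite{GKZ}. The system is {\it unmixed} when all the $A_i$ are equal.

A basic problem of elimination theory is to write $\Res$ as the determinant of a square matrix, with no extraneous factor. The implicit equation of a parametrized hypersurface is a specialized resultant, so the same problem underlies the method of moving surfaces \cite{SC,CGZ}. The general constructions solve it only in part. The matrices of Canny and Emiris \cite{CE} give a multiple of the resultant, and the formulas of D'Andrea \cite{D2} give a quotient of two determinants. The coefficient matrices of moving surfaces give a power of the resultant times a power of the moving plane determinant \cite{D1}.

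Exact formulas are known for forms of certain degrees \cite{DD} and for certain multihomogeneous systems \cite{WZ,DE,EM}. Khetan found them for all unmixed systems in two and three variables \cite{K1,K2}, and for some special polytopes in higher dimension.

More is known if a power of the resultant is allowed. Some power of any form is a determinant of linear forms \cite{BH}, with an exponent depending on the form. Eisenbud, Schreyer and Weyman \cite{ESW} showed that a {\it weakly Ulrich sheaf} of rank $r$ yields a formula for the $r$-th power of a Chow form. They treated forms of equal degree, for which one can take $r=n!$ \cite{Bea}. Pine \cite{P} constructed weakly Ulrich bundles for high multiples of any polarization of a smooth variety. In characteristic $p$ he deduced their existence for the polarization itself, with a rank depending on the variety. In characteristic zero they need not exist \cite{GL}. To our knowledge, no exponent valid for all supports was known for any $n\geq4$.

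We obtain such an exponent in every dimension (Corollary \ref{unmixed}):

\smallskip\noindent
{\it For every unmixed system in $n$ variables, $\Res^{\,r}$ with $r=n!\,\lceil n/2\rceil^n$ is, up to a constant, the determinant of a matrix of size at most $c(n)\deg\Res$ whose entries are constants or coefficients $\pm c_{i,a}$.}

\smallskip\noindent
A matrix with such entries has size at least $r\deg\Res$, so the size is optimal up to a factor depending on $n$. The statement is a case of Theorem \ref{main}, which covers the mixed systems whose Newton polytopes satisfy explicit inequalities along their edges.

The construction follows that of Pine, whose underlying idea also appears in work of Iyengar, Ma and Walker \cite{IMW}. One pulls back a supernatural bundle of Eisenbud and Schreyer \cite{ES1} by a finite projection, and pushes it forward by Frobenius. We use the map $t\mapsto t^m$ in place of Frobenius. The additional point is a vanishing lemma which is uniform over all toric varieties, singular or not, and over all nef twists. It makes the exponent independent of the support and allows mixed systems. The passage from sheaves to matrices is Weyman's method \cite{WZ,ESW}, arranged here so that the answer is a minor of an explicit matrix.

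Section \ref{defs} defines balanced systems. Section \ref{balanced} contains the proof of the main theorem, and Section \ref{implicit} applies it to implicitization. In Section \ref{scaled} we show that the inequalities are sharp for formulas coming from sheaves when the polytopes are multiples of one another, and that the exponent of such formulas must grow with $n$.

Our exponent is large, and we do not claim that it is optimal. We also do not obtain pure B\'ezout matrices, for which the method would need Ulrich sheaves.

\section{Balanced Systems}\label{defs}
We work over $\QQ$. Let $P_i$ be the convex hull of $A_i$. Fix an $n$-dimensional lattice polytope $Q$ whose normal fan refines that of each $P_i$, and let $\Vol(Q)$ be $n!$ times its volume.

An edge $e$ of $Q$ determines a face $e_i$ of $P_i$, which is a vertex or an edge parallel to $e$. For $I\subset\{0,\ldots,n\}$ set
$$\lambda_i(e)=\frac{{\rm length}(e_i)}{{\rm length}(e)},\qquad \lambda_I(e)=\sum_{i\in I}\lambda_i(e),$$
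and for $k=1,\ldots,n$ set
$$\alpha_k=\max_{e,\ |I|=k-1}\lambda_I(e),\qquad \beta_k=\min_{e,\ |I|=k+1}\lambda_I(e).$$
We call the system {\it balanced} if $\alpha_k<\beta_k$ for all $k$. A positive integer $m$ is {\it admissible} if
\begin{equation}\label{adm}
\lfloor m\beta_k\rfloor-\lceil m\alpha_k\rceil\geq n,\qquad k=1,\ldots,n.
\end{equation}
For a balanced system, every $m\geq (n+1)/\min_k(\beta_k-\alpha_k)$ is admissible.

\begin{example}\label{exunmixed}
If $P_0=\cdots=P_n=Q$, then $\alpha_k=k-1$ and $\beta_k=k+1$. Hence $m=\lceil n/2\rceil$ is admissible.
\end{example}

\begin{example}\label{exmixed}
Let $Q=P_0+\cdots+P_n$. Suppose that, for each edge $e$, the lengths $\ell_i$ of the $e_i$ and their mean $\bar\ell$ satisfy $\sum_i|\ell_i-\bar\ell|\leq\bar\ell$. Then $|\sum_{i\in I}(\ell_i-\bar\ell)|\leq\bar\ell/2$ for every $I$, so
$$\alpha_k\leq\frac{k-1/2}{n+1},\qquad \beta_k\geq\frac{k+1/2}{n+1}.$$
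Hence $m=(n+1)^2$ is admissible.
\end{example}

\begin{example}
Take five polynomials in four variables of multidegrees $(3,3,3,3)$, $(4,3,3,3)$, $(3,4,3,3)$, $(3,3,4,3)$, $(3,3,3,4)$, and let $Q$ be the unit cube. Then $\alpha=(0,4,7,10)$ and $\beta=(6,9,12,16)$, so $m=1$ is admissible.
\end{example}

\section{The balanced case}\label{balanced}
\subsection{Notation}
Let $X$ be the normal projective toric variety of $Q$. Let $H$ be the ample line bundle of $Q$ and $L_i$ the line bundle of $P_i$, and put $L_I=\bigotimes_{i\in I}L_i$. We use the following standard facts (\cite{CLS}, Chapters 6 and 9).
\begin{enumerate}
\item[(T1)] A line bundle on $X$ is nef if and only if it is globally generated, if and only if it has nonnegative degree on the invariant curve of each edge $e$. On this curve, $\deg L_i=\lambda_i(e)\deg H$. The monomials in $A_i$ generate $L_i$.
\item[(T2)] $X$ is Cohen--Macaulay. If $D$ is a nef line bundle, then $H^q(X,D)=0$ for $q>0$. If $D$ is ample, then $H^q(X,D^{-1})=0$ for $q<n$.
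\item[(T3)] The map $t\mapsto t^m$ extends to a finite morphism $\mu:X\to X$ of degree $m^n$, and $\mu^*D\simeq D^m$ for every line bundle $D$.
\end{enumerate}

Let $B=\QQ[c_{i,a}]$. The equations (\ref{system}) define a subscheme $W\subset X\times{\rm Spec}\,B$. By (T1) it is a vector bundle over $X$, so it is integral, of dimension $\dim B-1$. Let $p:W\to{\rm Spec}\,B$ be the projection. As in \cite{DS}, $\Res$ denotes an equation of the cycle $p_*[W]$. In the unmixed case, with $Q=P_0$, it has degree $(n+1)\Vol(Q)$. It is the irreducible resultant of \cite{GKZ} when the support affinely generates $\ZZ^n$.

We write $|M|$ for the determinant of $M$, and $\doteq$ for equality up to a nonzero constant.

\subsection{Square Matrices from Koszul Complexes}
Call a coherent sheaf $\GG$ on $X$ {\it determinantal} if, for all $I\subset\{0,\ldots,n\}$,
\begin{equation}\label{det}
H^q(X,\GG\otimes L_I^{-1})=0\quad\mbox{unless}\quad q\in\{|I|-1,\,|I|\}.
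\end{equation}
In the unmixed case this is the weakly Ulrich condition of \cite{ESW}.

Suppose given an exact sequence of coherent sheaves
\begin{equation}\label{cores}
0\longrightarrow\GG\longrightarrow\GG^0\longrightarrow\cdots\longrightarrow\GG^n\longrightarrow0
\end{equation}
such that no $\GG^q\otimes L_I^{-1}$ has higher cohomology. Choose a basis in each space $C^{q,I}=H^0(X,\GG^q\otimes L_I^{-1})$, and set
$$C^j=\bigoplus_{q-|I|=j}C^{q,I}.$$
With the usual signs, $C\otimes B$ is a complex with differential $\partial=\partial_0+\partial_1$. Here $\partial_0:C^{q,I}\to C^{q+1,I}$ comes from (\ref{cores}) and is constant. The Koszul differential $\partial_1$ maps the summand $(q,I)$ to the summands $(q,I\setminus\{i\})$ by multiplication by $\pm f_i$.

\begin{proposition}\label{koszul}
Suppose that $\GG$ is determinantal of generic rank $r$. Then the matrix of $\partial:C^{-1}\otimes B\to C^0\otimes B$ has a square submatrix $N$ with
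$$|N|\doteq\Res^{\,r}.$$
There is also a square matrix $M$, of size at most $r\deg\Res$, with $|M|\doteq\Res^{\,r}$, each of whose entries is multilinear in some nonempty subset of $f_0,\ldots,f_n$.
\end{proposition}

\begin{proof}
We first compute the cohomology of $C\otimes B$. Locally on $X$, after trivializing the $L_i$, the $f_i$ are part of a system of linear coordinates on the fibres of $X\times{\rm Spec}\,B\to X$. So their Koszul complex, tensored with any sheaf pulled back from $X$, resolves the pull-back of that sheaf to $W$. Since $W\to X$ is flat, (\ref{cores}) stays exact on $W$. The total complex of sheaves is therefore quasi-isomorphic to the pull-back $\GG_W$ of $\GG$. Its terms have no higher cohomology, and hence
\begin{equation}\label{coh}
H^j(C\otimes B)=H^j(W,\GG_W).
\end{equation}

Next, write $C^j=Z^j\oplus K^j\oplus Y^j$, compatibly with the grading by $I$. Here $Z^j$ is the image of $\partial_0$ and $Z^j\oplus K^j$ is its kernel. We have
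$$K^j\simeq\bigoplus_I H^{|I|+j}(X,\GG\otimes L_I^{-1}),$$
so (\ref{det}) says that $K^j=0$ for $j\neq-1,0$. Every subspace has a complement spanned by basis vectors. We may thus assume that $K^{-1}\oplus Y^{-1}$ and $Y^0$ are spanned by basis vectors. The induced map
$$N:(K^{-1}\oplus Y^{-1})\otimes B\longrightarrow (C^0/Y^0)\otimes B$$
is then given by a submatrix of $\partial$.

Let $\delta_j:Y^j\otimes B\to Z^{j+1}\otimes B$ be the component of $\partial$. Its part coming from $\partial_0$ is a constant isomorphism preserving $I$, and the remaining part lowers $|I|$. So $\delta_j$ is block triangular, with nonzero constant determinant. It follows that
$$C^j\otimes B=(K^j\otimes B)\oplus(Y^j\otimes B)\oplus\partial(Y^{j-1}\otimes B),$$
and that the last two summands form an exact subcomplex. The quotient complex is
$$M:K^{-1}\otimes B\longrightarrow K^0\otimes B,$$
where $M$ is the Schur complement of the block $\delta_{-1}$ in $N$.

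By (\ref{coh}), $M$ is injective and its cokernel is $H^0(W,\GG_W)$. This is a torsion module, supported on $p(W)$. Therefore $M$ and $N$ are square, and $|N|\doteq|M|\neq0$. The order of $|M|$ at a prime of height one is the length of the cokernel at that prime. It equals $r\deg(W\to p(W))$ if the prime defines $p(W)$, and zero otherwise. Thus $|M|\doteq\Res^{\,r}$.

Finally, all the maps are homogeneous for the multidegree in $f_0,\ldots,f_n$. The block of $M$ from $I$ to $I'$ therefore vanishes unless $I'\subset I$, and then it is multilinear in the $f_i$ with $i\in I\setminus I'$. For $I'=I$ it is zero, because $\partial_0$ vanishes on $K^{-1}$. So the entries of $M$ have no constant term, and its size is at most the degree of its determinant.
\end{proof}

\subsection{The Construction of a Determinantal Sheaf}
Let $z_1<\cdots<z_n$ be integers. Let $\sigma:(\PP^1)^n\to\PP^n$ be the quotient by the symmetric group. It is finite and flat of degree $n!$, and $\sigma^*\OO(1)=\OO(1,\ldots,1)$. Following \cite{ES1}, consider the bundle of rank $n!$
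$$V=\sigma_*\OO(z_1-1,\ldots,z_n-1).$$
Put $z_0=-\infty$ and $z_{n+1}=+\infty$. By the K\"unneth formula,
\begin{equation}\label{super}
H^q(\PP^n,V(-s))\neq0\quad\Longrightarrow\quad 0\leq q\leq n\ \mbox{ and }\ z_q<s<z_{q+1}.
\end{equation}

Recall that a bundle $\EE$ on $\PP^n$ is {\it $0$-regular} if $H^i(\EE(-i))=0$ for all $i>0$. It then has a linear resolution
\begin{equation}\label{linear}
0\to\OO(-n)^{b_n}\to\cdots\to\OO(-1)^{b_1}\to\OO^{b_0}\to\EE\to0,
\end{equation}
and the $b_i$ are determined by its Hilbert polynomial.

Choose $n+1$ general sections of $H$. They define a finite morphism $\pi:X\to\PP^n$ with $\pi^*\OO(1)=H$, which is flat because $X$ is Cohen--Macaulay. The bounds in the next lemma depend neither on $X$ nor on $D$.

\begin{lemma}\label{vanish}
Let $D$ be a nef line bundle on $X$, let $s\in\ZZ$, and let $1\leq k\leq n$.
\begin{enumerate}
\item[(a)] If $s\leq z_k-n$, then $H^q(X,\pi^*V\otimes H^{-s}\otimes D)=0$ for $q\geq k$.
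\item[(b)] If $s\geq z_k$, then $H^q(X,\pi^*V\otimes H^{-s}\otimes D^{-1})=0$ for $q<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group is $H^q(\PP^n,V(-s)\otimes\EE)$, where $\EE=\pi_*D$. For $1\leq i\leq n$, (T2) gives
$$H^i(\EE(n-i))=H^i(X,D\otimes H^{n-i})=0.$$
So $\EE(n)$ is $0$-regular. By (\ref{linear}), it suffices to show that $H^{q+i}(V(-s-n-i))=0$ for all $i\geq0$. This is clear if $q+i>n$. Otherwise
$$z_{q+i}\geq z_k+i\geq s+n+i,$$
and (\ref{super}) applies.

(b) Now let $\EE=\pi_*(D^{-1})$. For $1\leq i\leq n$, Serre duality and (T2) give
$$H^i(\EE^\vee(-i))^\vee=H^{n-i}\bigl(X,(D\otimes H^{n+1-i})^{-1}\bigr)=0.$$
So $\EE^\vee$ is $0$-regular. Dualizing (\ref{linear}) gives a right resolution of $\EE$ whose $i$-th term is a sum of copies of $\OO(i)$. It suffices to show that $H^{q-i}(V(-s+i))=0$ for $0\leq i\leq q$. We have
$$z_{q-i+1}\leq z_{k-i}\leq z_k-i\leq s-i,$$
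and (\ref{super}) applies again.
\end{proof}

\begin{theorem}\label{main}
Let $m$ be admissible, and set
$$r=n!\,m^n,\qquad u=\Bigl\lceil m\max_e\sum_{i=0}^n\lambda_i(e)\Bigr\rceil.$$
Then $X$ has a determinantal sheaf of rank $r$, and there are square matrices $N$ and $M$ with
$$|N|\doteq|M|\doteq\Res^{\,r}$$
and the following properties.
\begin{enumerate}
\item Each entry of $N$ is a rational number or one of the $\pm c_{i,a}$. The size of $N$ is at most $c\,\Vol(Q)$, where $c$ depends only on $n$ and $u$.
\item Each entry of $M$ is multilinear in a nonempty subset of $f_0,\ldots,f_n$. The size of $M$ is at most $r\deg\Res$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $z_k=\lfloor m\beta_k\rfloor$. We check that these integers increase strictly, for which we may assume $n\geq2$. Since $\alpha_1=0$, (\ref{adm}) gives $m\beta_1\geq2$. So for each edge $e$, the largest of any two or more of the $\lambda_i(e)$ is at least $1/m$. Removing the largest term from a sum of $k+2$ of them shows that $\beta_{k+1}\geq\beta_k+1/m$. Hence $z_{k+1}>z_k$.

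Let $V$ be the corresponding bundle, and define
$$\GG=\mu_*\pi^*V.$$
This sheaf has generic rank $n!\,m^n$, and by (T3)
$$H^q(X,\GG\otimes L_I^{-1})=H^q(X,\pi^*V\otimes L_I^{-m}).$$
We verify (\ref{det}) for $0\leq q\leq n$.

Suppose that $q\geq|I|+1$. Put $k=|I|+1$ and $s=\lceil m\alpha_k\rceil$. By (T1), $D=H^s\otimes L_I^{-m}$ is nef, and by (\ref{adm}), $s\leq z_k-n$. The group vanishes by Lemma \ref{vanish}(a).

Suppose that $q\leq|I|-2$. Put $k=|I|-1$ and $s=z_k$. By (T1), $D=L_I^m\otimes H^{-s}$ is nef. The group vanishes by Lemma \ref{vanish}(b). Thus $\GG$ is determinantal.

It remains to choose the sequence (\ref{cores}). We have $z_n\leq u$, so (\ref{super}) gives $H^q(V(-u-q-1))=0$ for $q<n$. By Serre duality, $V^\vee(u)$ is $0$-regular. Dualizing (\ref{linear}) gives an exact sequence of bundles
\begin{equation}\label{resV}
0\to V\to\OO(u)^{b_0}\to\cdots\to\OO(u+n)^{b_n}\to0.
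\end{equation}
As $0\leq z_k\leq u$, the $b_q$ are bounded in terms of $n$ and $u$. Applying $\mu_*\pi^*$ gives a sequence (\ref{cores}) with $\GG^q=\mu_*(H^{u+q})^{\oplus b_q}$. The line bundles $H^{u+q}\otimes L_I^{-m}$ are nef, so they have no higher cohomology. Proposition \ref{koszul} applies, with
$$C^{q,I}=H^0(X,H^{u+q}\otimes L_I^{-m})^{\oplus b_q}.$$

These are spaces of tuples of Laurent polynomials, and $\partial_1$ acts on them as multiplication by $\pm f_i(t_1^m,\ldots,t_n^m)$. In the monomial bases, the entries of $\partial$ are therefore constants or $\pm c_{i,a}$. The exponents occurring in $C^{q,I}$ lie in a lattice translate of $(u+n)Q$. The $h^*$-vector of $Q$ is nonnegative with sum $\Vol(Q)$, so this polytope has at most $\binom{u+2n}{n}\Vol(Q)$ lattice points. This bounds the size of $N$.
\end{proof}

\begin{corollary}\label{unmixed}
Let $A\subset\ZZ^n$ be any finite set with $n$-dimensional convex hull, and let $A_0=\cdots=A_n=A$. Then Theorem \ref{main} holds with
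$$r=n!\,\lceil n/2\rceil^n,$$
and both matrices have size at most $c(n)\deg\Res$, where $c(n)$ depends only on $n$. In particular, every polarized normal projective toric variety of dimension $n$ has a weakly Ulrich sheaf of this rank.
\end{corollary}
\begin{proof}
By Example \ref{exunmixed} we can take $m=\lceil n/2\rceil$, and then $u=(n+1)m$.
\end{proof}

\begin{corollary}
For every mixed system as in Example \ref{exmixed}, Theorem \ref{main} holds with $r=n!\,(n+1)^{2n}$ and with $c$ depending only on $n$.
\end{corollary}

\begin{remark}
The matrices also count solutions. Suppose that a specialized system defines a finite subscheme $S$ of $X$, contained in the torus. Then $p$ is finite over a neighbourhood of this system, so the specialized $M$ and $N$ have cokernel $H^0(\GG|_S)$. Since $\GG$ is locally free on the torus, their corank is $r$ times the length of $S$.
\end{remark}

\section{The Implicit Equation of a Toric Parametrization}\label{implicit}
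Let $A$, $r$ and $N$ be as in Corollary \ref{unmixed}. Let $x_0\neq0,x_1,\ldots,x_{n+1}$ be Laurent polynomials supported on $A$, with complex coefficients and no common zero on $X$. They define a finite morphism $\varphi:X\to\PP^{n+1}$, which need not be birational onto its image. Let $F(X_1,\ldots,X_{n+1})$ be the implicit equation of the hypersurface $X_i=x_i/x_0$.

\begin{theorem}\label{impl}
After the substitution $f_i=x_{i+1}-X_{i+1}x_0$, the entries of $N$ have degree at most one in $X_1,\ldots,X_{n+1}$, and
$$|N|\doteq F^{\,r\deg\varphi}.$$
The size of $N$ is at most $(n+1)\,c(n)\deg\varphi\,\deg F$.
\end{theorem}
\begin{proof}
At a point of $X\times{\mathbb A}^{n+1}$ with $x_0=0$, some $f_i$ does not vanish, so the Koszul complex is exact there. Over the open set $x_0\neq0$, the $f_i/x_0$ are affine coordinates on the fibres, and they cut out the graph $W'$ of $\varphi$. Hence (\ref{coh}) holds for the specialized complex, with $W'$ in place of $W$. The length computation in Proposition \ref{koszul} gives the formula. For the size, use $\Vol(Q)=\deg\varphi\,\deg F$.
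\end{proof}

A parameter count shows that no such statement holds for arbitrary base loci, or for arbitrary mixed systems, already when $n=3$.

\begin{proposition}\label{count}
Fix $r\geq1$ and $\kappa\geq1$. Let $\Phi$ be one of the following polynomials:
\begin{enumerate}
\item the resultant of four polynomials in three variables of degrees $1,1,1,d$, which has degree $3d+1$;
\item the implicit equation $X_4-g(X_1,X_2,X_3)$ of the graph of a general polynomial $g$ of degree $d$.
\end{enumerate}
If $\Phi^r$ is the determinant of a matrix of size $s$ with entries of degree at most $\kappa$, then
$$\binom{\kappa+3}{3}s^2\geq\binom{d+3}{3}.$$
In particular, $s/\deg\Phi$ tends to infinity with $d$.
\end{proposition}
\begin{proof}
In the first case, substitute $t_1-X_1$, $t_2-X_2$, $t_3-X_3$ and $g(t)$ for the four polynomials. In the second, put $X_4=0$. Either way, $\pm g^r$ is the determinant of a matrix of size $s$ whose entries have degree at most $\kappa$ in three variables. These matrices form a space of dimension $\binom{\kappa+3}{3}s^2$. The polynomials $g$ form a space of dimension $\binom{d+3}{3}$, and the map $g\mapsto g^r$ has finite fibres.
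\end{proof}

This count says nothing about surfaces. In particular, we do not settle whether every rational surface has an Ulrich bundle of rank two, as suggested by Beauville \cite{Bea}.

\section{The scaled case}\label{scaled}
Suppose now that $P_i=d_iQ$, with integers $1\leq d_0\leq\cdots\leq d_n$. When $Q$ is the standard simplex, $\Res$ is the classical resultant of $n+1$ forms of these degrees. Put $d_I=\sum_{i\in I}d_i$. We have
$$\beta_k-\alpha_k=(d_0+\cdots+d_k)-(d_{n-k+2}+\cdots+d_n).$$
Passing from $k$ to $k+1$ changes this number by $d_{k+1}-d_{n-k+1}$. Its minimum is therefore attained at $k=\lceil n/2\rceil$. We denote this minimum by $\gamma$. For instance, $\gamma=d_0+d_1+d_2-d_n$ when $n$ is $3$ or $4$.

We need the decomposition theorem of Eisenbud and Schreyer. To a set $z$ of at most $n$ integers, associate the table
$$h_z^q(s)=\begin{cases}\prod_{w\in z}|w-s|&\mbox{if }q=\#\{w\in z:w<s\},\\ 0&\mbox{otherwise.}\end{cases}$$
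For every coherent sheaf $\EE$ on $\PP^n$, the table $\dim H^q(\EE(-s))$ is a possibly infinite sum of positive real multiples of such tables \cite{ES2}. If $\EE$ is a vector bundle, the sum is finite and each $z$ has $n$ elements \cite{ES1}.

\begin{lemma}\label{roots}
Let $\GG$ be determinantal, and let $z$ occur in the decomposition of $\pi_*\GG$. Then, for every $I$,
$$\#\{w\in z:w\leq d_I\}\geq|I|-1,\qquad \#\{w\in z:w<d_I\}\leq|I|.$$
\end{lemma}
\begin{proof}
The table $h_z$ vanishes wherever the table of $\pi_*\GG$ does. So if $d_I\notin z$, both inequalities follow from (\ref{det}). Suppose that $d_I\in z$. The first inequality is trivial for $I=\emptyset$, and otherwise it follows by induction from the one for $I\setminus\{i\}$. The second is trivial for $|I|=n+1$, and otherwise it follows by descending induction from the one for $I\cup\{i\}$.
\end{proof}

\begin{theorem}\label{sharp}
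Let $P_i=d_iQ$ as above.
\begin{enumerate}
\item If $\gamma>0$, there is a determinantal sheaf of rank $n!\,n^n$.
\item If $\gamma<0$, there is no nonzero determinantal sheaf.
\item For $n+1$ forms on $\PP^n$, a nonzero determinantal sheaf exists if and only if $\gamma\geq0$. In that case $\Res^{\,n!}$ is the determinant of matrices $N$ and $M$ as in Proposition \ref{koszul}.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The $\alpha_k$ and $\beta_k$ are integers, so $m=n$ is admissible.

(2) There are sets with $|J|=k+1$, $|I|=k-1$ and $d_J<d_I$. For any $z$ as in Lemma \ref{roots} we would get
$$k\leq\#\{w\in z:w\leq d_J\}\leq\#\{w\in z:w<d_I\}\leq k-1.$$

(3) Necessity is (2). If $\gamma\geq0$, take $\GG=V$ with $z_k=\beta_k$. If $|I|=k+1$, then $d_I\geq z_k$. If $|I|=k-1$, then $d_I\leq\alpha_k\leq z_k$. So (\ref{det}) follows from (\ref{super}). Now apply Proposition \ref{koszul} to (\ref{resV}) with $u=d_0+\cdots+d_n$.
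\end{proof}

For line bundles on $\PP^n$, the corresponding list of degrees was found in \cite{DD}. Our last result shows that the rank in Corollary \ref{unmixed} cannot be made independent of $n$.

\begin{theorem}\label{growth}
Fix $r$. If $n$ is large enough, and $d$ is large enough in terms of $n$, then the system of $n+1$ forms of degree $d$ on $\PP^n$ has no nonzero determinantal sheaf of rank at most $r$.
\end{theorem}
\begin{proof}
Let $\GG$ be such a sheaf, and assume $n\geq r$. We first show that it is locally free. By (\ref{det}), $H^q(\GG(-(q+2)d))=0$ for $q<n$. The Koszul complex of $n+1$ forms of degree $d$ without common zeros gives a right resolution of $\GG(-(j+1)d)$ whose $i$-th term is a sum of copies of $\GG(-(j-i)d)$. By induction on $j-q$, it follows that $H^q(\GG(-jd))=0$ for $q<n$ and $j\geq q+2$. By duality, $\GG$ is locally free.

Let $\rho\leq r$ be its rank and $\xi_1,\ldots,\xi_\rho\in{\mathbb C}$ its Chern roots. By Riemann--Roch,
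\begin{equation}\label{rr}
\frac{n!}{\rho\,d^n}\,\chi(\GG(-dT))=\frac1\rho\sum_{i=1}^\rho\ \prod_{l=1}^n\Bigl(\frac{\xi_i+l}{d}-T\Bigr).
\end{equation}
By Lemma \ref{roots}, each $z=\{z_1<\cdots<z_n\}$ occurring for $\GG$ satisfies $(k-1)d\leq z_k\leq(k+1)d$. So the polynomial (\ref{rr}) lies in the compact set
$${\mathcal K}_n=\mbox{convex hull of }\Bigl\{\prod_{k=1}^n(w_k-T):\ w_k\in[k-1,k+1]\Bigr\}.$$

Suppose that such sheaves exist for a given $n$ and infinitely many $d$. We may assume that $\rho$ is constant. The coefficients of (\ref{rr}) show successively that the first $\rho$ power sums of the $\xi_i/d$ are bounded. Hence the $\xi_i/d$ are bounded. Passing to a limit, we find $y_1,\ldots,y_\rho\in{\mathbb C}$ with
$$\frac1\rho\sum_i(y_i-T)^n\in{\mathcal K}_n.$$

Suppose that this happens for infinitely many $n$, again with $\rho$ constant. Put
$$\eta_i=\frac{y_i-(n+1)/2}{n^{1/2}},\qquad v_k=\frac{w_k-(n+1)/2}{n^{3/2}}.$$
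Shift $T$ by $(n+1)/2$ and compare coefficients. For $j\leq n$, the number $\frac1\rho\sum_i\eta_i^j$ is then a convex combination of values of $n^j\binom nj^{-1}e_j(v)$, where $e_j$ is the $j$-th elementary symmetric function. As $n\to\infty$, uniformly in $w$,
$$\sum_kv_k\to0,\qquad\sum_kv_k^2\to\frac1{12},\qquad\sum_kv_k^j\to0\quad(j\geq3).$$
By Newton's identities, $e_j(v)$ tends to the coefficient of $T^j$ in $\exp(-T^2/24)$. Also $n^j\binom nj^{-1}\to j!$. So every power sum of the $\eta_i$ converges. In particular the $\eta_i$ are bounded, and a limit point satisfies
$$\frac1\rho\sum_{i=1}^\rho\exp(\eta_iT)=\exp(-T^2/24).$$
This is impossible, because the right-hand side grows faster than any exponential along the imaginary axis.
\end{proof}

\end{document}
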